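\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}

\begin{center}
\large\textbf{SMOOTH COMPLETE SYMMETRIC AND SPHERICAL VARIETIES\\ WITH ARBITRARY PICARD NUMBER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that, in each dimension and for each Picard number, only finitely many smooth complete spherical varieties of semisimple groups have no equivariant rational map onto a flag variety of positive dimension. The varieties are not assumed to be Fano, or even projective. For symmetric varieties the result is uniform in the dimension: those with a given Picard number form finitely many effectively computable series, each obtained by lengthening arms of a Dynkin diagram. Thus the shape of Ruzzi's classification in Picard number one persists for all Picard numbers. We also show that the Picard number of a smooth two-sided completion of $SL_n$ grows faster than every power of $n$.

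\medskip
\noindent\textit{keywords}: Symmetric varieties, spherical varieties, boundedness.
\end{abstract}

\bigskip

A normal complex variety with an action of a connected reductive group $G$ is spherical if a Borel subgroup has a dense orbit. Toric varieties, flag varieties and normal equivariant embeddings of symmetric spaces are the main examples. A smooth complete spherical variety with Picard number one is Fano, and there are finitely many smooth spherical Fano varieties in each dimension (see \cite{AB1}). Ruzzi \cite{R1} listed the symmetric ones with Picard number one, for $G$ semisimple. In terms of restricted root systems his list consists of five infinite series and a few isolated cases.

For larger Picard numbers the Fano property is lost, and finiteness is usually lost with it. The Hirzebruch surfaces show this. Unbounded integral parameters appear in the classifications of toric varieties with Picard number two or three (see \cite{Kl}, \cite{Ba}) and of horospherical varieties with Picard number two (see \cite{P}). The classifications of symmetric varieties with larger Picard number that we know of impose further conditions. See \cite{R2} for Fano varieties of low rank, and \cite{BGMR} for group completions with one closed orbit. General smoothness criteria are given in \cite{Ga} and \cite{GHP}.

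We show that, for a semisimple group, unbounded parameters can occur only when the open orbit fibres over a flag variety. Let $G$ be semisimple. A closed subgroup $H$ is called \emph{very reductive} if it lies in no proper parabolic subgroup. This condition holds for semisimple groups regarded as symmetric spaces, for all symmetric spaces without Hermitian factors, and for all the spaces in Ruzzi's list.

Section One collects the facts on spherical varieties that we use. In Section Two we prove that a spherical space $G/H$, with $H$ very reductive, has finitely many smooth completions with any given Picard number (see Theorem~\ref{finite}). The idea is that a cone of the colored fan having a very long generator covers only a very small part of the valuation cone. This is false for general spherical varieties. We show that a failure produces a homogeneous fibration of $G/H$ of a kind which cannot exist when $H$ is very reductive.

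In Section Three we consider very reductive symmetric spaces of all ranks together. We define an operation which adds a node to the restricted Dynkin diagram and preserves smoothness, completeness and the Picard number. For each $k$, all the smooth completions with Picard number $k$ are obtained by this operation from a finite list (see Theorem~\ref{series}). In particular the number of closed orbits, which is at most two for $k=1$ by \cite{R1}, is bounded in terms of $k$ alone. The list can be found by a finite search. However, our bounds are very large, and we do not write it out for any $k\geq2$.

\section{Notations and Background}

We work over $\CC$. The group $G$ is connected, semisimple and simply connected, $B$ is a Borel subgroup and $H$ is a spherical subgroup. A \emph{completion} of $G/H$ is a complete normal $G$-variety containing $G/H$ as an open orbit. For the following facts see \cite{K1} and \cite{Br}.

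Let $M$ be the lattice of weights of the $B$-eigenvectors in $\CC(G/H)$, let $N$ be its dual and let $l$ be their rank. A $B$-stable prime divisor $D$ defines a vector $\rho(D)\in N$ by taking orders of vanishing. The $B$-stable prime divisors of $G/H$, and also their closures in a completion, are the \emph{colors}. The $G$-invariant valuations are identified with the rational points of a rational polyhedral cone $\cV\subset N_\RR$ of dimension $l$. The group $N_G(H)/H$ is diagonalizable, and $\cV$ contains no line if and only if this group is finite.

Let $X$ be a smooth completion. Given a closed orbit $Y$, let $\cD_Y$ be the set of the $B$-stable prime divisors containing $Y$. The vectors $\rho(D)$, $D\in\cD_Y$, form a basis of $N$; let $\sigma_Y$ be the cone which they generate. The \emph{label} of a vector of $\sigma_Y$ is the set of the $D\in\cD_Y$ at which its coordinate is positive. The Luna--Vust theory gives the following properties:
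\begin{enumerate}
\item[(LV)] the cones $\sigma_Y$ cover $\cV$, the interior of each of them meets $\cV$, and a vector of $\cV$ has the same label in all the $\sigma_Y$ which contain it.
\end{enumerate}
The vectors of the $G$-stable prime divisors, together with the sets $\cD_Y$, determine $X$. Conversely, a finite family of bases of $N$, made of colors and of vectors of $\cV$ and satisfying (LV), defines a locally factorial completion. The group $\mathrm{Pic}(X)$ is the quotient by $M$ of the free abelian group on the $B$-stable prime divisors, and the same holds for $G/H$.

\begin{prop}[see \cite{K2}, \S2]\label{lst}
Let $\Omega$ be the complement of a union of $B$-stable prime divisors in a smooth spherical variety. Let $P$ be the stabilizer of this union, with unipotent radical $P_u$. Then $\Omega\cong P_u\times Z$ for a closed subvariety $Z$ stable under a Levi subgroup $L$ of $P$.
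\end{prop}

We identify $Z$ with $\Omega/P_u$ and $L$ with $P/P_u$. Let $X_Y$ be the complement in $X$ of the $B$-stable prime divisors not belonging to $\cD_Y$. Then $X_Y/P_u$ is a smooth affine spherical $L$-variety with a fixed point. By Luna's slice theorem \cite{Lu} it is an $L$-module.

\begin{prop}[see \cite{K1}, \S4]\label{quot}
Let $\Delta$ be a set of colors, and let $\mathcal{C}\subset N_\RR$ be a linear subspace generated, as a cone, by $\rho(\Delta)$ and finitely many rational vectors of $\cV$. Then there is a subgroup $K\supset H$, with $K/H$ connected, such that the weight lattice of $G/K$ is $M\cap\mathcal{C}^\perp$ and $\Delta$ is the set of colors which dominate $G/K$.
\end{prop}

\emph{From now on, except in the Remarks 1, we suppose that $H$ is very reductive.}

\begin{lem}\label{vr}
Let $K$ be a closed subgroup containing $H$.
\begin{enumerate}
\item[(i)] The group $K$ is reductive and has finitely many characters.
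\item[(ii)] The cone $\cV$ contains no line, and $G/H$ has exactly $l$ colors. Hence the Picard number of a smooth completion is the number of its $G$-stable prime divisors.
\item[(iii)] If $K/H$ is connected, then its invertible regular functions are constant, and it is not an affine space of positive dimension.
\end{enumerate}
\end{lem}

{\em Proof.} The normalizer of a non-trivial unipotent subgroup lies in a proper parabolic subgroup (see \cite{BT}), so $K$ is reductive. The centralizer of a non-trivial one-parameter subgroup is a proper Levi subgroup, so it does not contain $K$. A character of $K$ of infinite order would be non-trivial on the connected center of $K^0$. Averaging over $K/K^0$ we would get a non-trivial central one-parameter subgroup of $K$. This proves (i).

The centralizer of $H$ is reductive and contains no non-trivial torus, so it is finite. As $H$ is reductive, $N_G(H)/H$ is then finite. Moreover $\mathrm{Pic}(G/H)$ is the character group of $H$, which is finite, so there are $l$ colors. This proves (ii).

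In (iii) we have $K=K^0H$. Up to scalars, the invertible functions on $K/H$ are the characters of $K^0$ trivial on $H\cap K^0$. Their common kernel $K_1$ is normal in $K$, and it is spherical because it contains $H^0$. Thus $K/K_1$ is diagonalizable, hence finite by (i), and so $K_1=K^0$. Finally, $K$ and $H$ are reductive, so $K/H$ has the homotopy type of a closed manifold whose real dimension is $\dim_\CC K/H$. It is contractible only if it is a point. $\square$

\medskip
Suppose that $G/H$ is symmetric, that is, $G^\theta\subset H\subset N_G(G^\theta)$ for an involution $\theta$. A torus centralizing $H$ then lies in $G^\theta$. It follows that such a subgroup $H$ is very reductive if and only if it has finitely many characters, or equivalently if and only if $G/H$ has exactly $l$ colors. The spaces mentioned in the introduction have this property (see \cite{R1}, \S1 and Lemma 3.1).

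\section{Finiteness of Smooth Spherical Completions}

The aim of this section is the following result.

\begin{thm}\label{finite}
Let $H$ be a very reductive spherical subgroup of a semisimple group $G$. For each $k$, the space $G/H$ has only finitely many smooth completions with Picard number $k$. Moreover, as $G$ and $H$ vary, these completions form finitely many isomorphism classes in each dimension.
\end{thm}

We first comment on the hypotheses.

\medskip
{\em Remarks 1.} i) It is not enough to suppose that $H$ is reductive and $N_G(H)/H$ is finite, even for symmetric spaces. Let $G=SL_2\times SL_2$ act on $\PP^1\times\PP^2$, let $s$ be an equation of the invariant conic and let $\eta$ generate $H^1(\PP^1,\mathcal{O}(-2))$. The invariant class $\eta\otimes s^m$ defines an extension
\[0\rightarrow\mathcal{O}(-2,2m)\rightarrow\mathcal{E}_m\rightarrow\mathcal{O}\rightarrow0.\]
Each $\PP(\mathcal{E}_m)$ is a smooth completion of $SL_2/T\times SL_2/N(T)$ with Picard number three. Its anticanonical degree $8(8m^2-24m+54)$ is unbounded.

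ii) The second assertion is false for non-spherical subgroups. Let $\pi:\PP^1\times\PP^1\rightarrow\PP^2$ be the quotient by the exchange of the factors. For $m\geq2$, the projectivization of the Schwarzenberger bundle $\pi_*\mathcal{O}(m,0)$ has an open $SL_2$-orbit with binary dihedral stabilizer. These threefolds have Picard number two, and the bundles have $c_1^2-4c_2=1-m^2$.

\medskip
Let $X$ be a smooth completion, let $Y$ be a closed orbit and write $X_Y\cong P_u\times V$, where $V$ is an $L$-module. Let $(\lambda_D)_{D\in\cD_Y}$ be the basis of $M$ dual to $(\rho(D))_{D\in\cD_Y}$. A $B$-eigenfunction $f_D$ of weight $\lambda_D$ is an equation of $D$ in $X_Y$. The algebra $\CC[V]$ is the direct sum of simple $L$-modules $V_\lambda$, one for each $\lambda\in\sum\ZZ_{\geq0}\lambda_D$. Define
\begin{gather*}
\cT_Y=\{\lambda+\mu-\nu\ |\ V_\nu\subset V_\lambda\cdot V_\mu\},\\
\sigma_Y^+=\{u\in\sigma_Y\ |\ \langle u,\tau\rangle\leq0\text{ for all }\tau\in\cT_Y\}.
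\end{gather*}
The inequalities $\langle u,\tau\rangle\leq 0$ define the valuation cone of $V$ (see \cite{K1}, \S5), so $\sigma_Y^+$ is rational polyhedral.

\begin{lem}\label{local}
\begin{enumerate}
\item[(i)] We have $\sigma_Y\cap\cV\subset\sigma_Y^+$. In particular $\sigma_Y^+$ has dimension $l$.
\item[(ii)] As $X$ and $Y$ vary, there are finitely many possibilities for the set $\cT_Y\subset M$ together with the $l$ functions $\langle\rho(D),\cdot\,\rangle$ on it, $D\in\cD_Y$.
\end{enumerate}
\end{lem}

{\em Proof of Lemma~\ref{local}.} A $G$-invariant valuation $v$ has the constant value $\langle v,\lambda\rangle$ on $V_\lambda\setminus\{0\}$. Its values on $V_\lambda\cdot V_\mu$ are therefore at least $\langle v,\lambda+\mu\rangle$, which gives the inclusion in (i). The cone $\sigma_Y\cap\cV$ has dimension $l$ by (LV).

There are finitely many choices for $P$. Write $V$ as a sum of $s$ simple $L$-modules and let $\widetilde L=[L,L]\times(\CC^*)^s$, where the torus scales the summands. Since $\dim V\leq\dim G/H$, there are finitely many possibilities for the $\widetilde L$-module $V$. The torus commutes with $L$, and the connected center of $L$ acts through it. So the $V_\lambda$ are exactly the simple $\widetilde L$-submodules of $\CC[V]$, and the $f_D$ are the highest weight vectors which are irreducible polynomials. Hence the $\widetilde L$-module $V$ determines the coordinates of the elements $\tau\in\cT_Y$ in the basis $(\lambda_D)$, and also their restrictions to a maximal torus of $[L,L]$. Each $\tau$ is trivial on the center of $L$, so this restriction determines it. $\square$

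\medskip
The next lemma is the main use of the hypothesis on $H$.

\begin{lem}\label{key}
Suppose that $u\in\sigma_Y$ is orthogonal to $\cT_Y$ and that $-u\in\cV$. Then $u=0$.
\end{lem}

{\em Proof of Lemma~\ref{key}.} The conditions define a rational polyhedral cone, so we can suppose by contradiction that $u$ is a non-zero vector of $N$. Let $E\subset\cD_Y$ be its label. The cone generated by $\rho(E)$ and $-u$ is the linear span $\mathcal{C}$ of $\rho(E)$. Apply Proposition~\ref{quot} to $\mathcal{C}$ and to the set of colors in $E$. We obtain a morphism $\pi:G/H\rightarrow G/K$ with irreducible fibres. Both spaces are affine, by Lemma~\ref{vr}(i). In particular $X\setminus(G/H)$ is the union of the $G$-stable prime divisors.

Let $\Omega=X_Y\cap G/H$; it is the complement in $G/H$ of the colors which are not in $\cD_Y$. These colors do not dominate $G/K$, so they are inverse images of colors of $G/K$. Thus $\Omega=\pi^{-1}(\Omega')$, where $\Omega'$ is the complement of a union of colors of $G/K$. The open set $\Omega'$ is affine and its stabilizer is $P$.

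Suppose that some $D\in E$ is $G$-stable. Then $f_D$ is invertible on $\Omega$. By Lemma~\ref{vr}(iii) it is constant on the fibres of $\pi$, so $\lambda_D\in\mathcal{C}^\perp$. This contradicts $\langle\rho(D),\lambda_D\rangle=1$. Hence $E$ consists of colors.

Give $V_\lambda$ the degree $\langle u,\lambda\rangle\geq0$. Since $u$ is orthogonal to $\cT_Y$, this is a grading of the algebra $\CC[V]$. The space of linear forms is a sum of some of the $V_\lambda$. So $V=V'\oplus V''$, where the linear forms on $V'$ have degree zero and those on $V''$ are sums of forms of positive degree. We have $V''\neq0$ because $u\neq0$. If $D\in\cD_Y$ is $G$-stable, then $f_D$ has degree zero. Therefore
\[\Omega/P_u=U\times V''\]
for a principal open subset $U$ of $V'$.

By Proposition~\ref{lst}, $\Omega'\cong P_u\times Z'$ with $Z'$ affine. Thus $\pi$ induces a morphism $U\times V''\rightarrow Z'$ whose fibres are isomorphic to $K/H$. The subalgebra $\CC[Z']$ of $\CC[U\times V'']$ is the sum of the simple $L$-submodules with highest weight in $\mathcal{C}^\perp$. Every highest weight $\lambda$ of $\CC[U\times V'']$ is non-negative on $\rho(E)$, so it lies in $\mathcal{C}^\perp$ if and only if $\langle u,\lambda\rangle=0$. Hence $\CC[Z']=\CC[U]$ and $K/H\cong V''$. This contradicts Lemma~\ref{vr}(iii). $\square$

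\medskip
{\em Proof of Theorem~\ref{finite}.} Suppose that $X^1,X^2,\dots$ are distinct smooth completions with Picard number $k$. Let $v_1^m,\dots,v_k^m\in\cV\cap N$ be the vectors of the $G$-stable prime divisors of $X^m$. We regard each $\cD_Y$ as a subset of the disjoint union of $\{1,\dots,k\}$ and the set of colors. Passing to a subsequence, we can suppose that:
\begin{enumerate}
\item[(a)] the family of the sets $\cD_Y$ does not depend on $m$, so that we can use the same symbols $Y$ for the closed orbits of all the $X^m$;
\item[(b)] for each $Y$, the set $\cT_Y$ and the functions of Lemma~\ref{local}(ii) do not depend on $m$;
\item[(c)] each sequence $(v_j^m)_m$ is constant or tends to infinity.
\end{enumerate}
At least one sequence tends to infinity, because the $X^m$ are distinct. We say that $Y$ is \emph{moving} if $\cD_Y$ contains the index of such a sequence. Every $G$-stable divisor contains a closed orbit, so there is a moving $Y$.

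Fix a Euclidean norm on $N_\RR$ with unit ball $\mathbb{B}$. We claim that, for each moving $Y$ and along a subsequence,
\begin{equation}\label{thin}
\mathrm{vol}(\sigma_Y^m\cap\cV\cap\mathbb{B})\longrightarrow0.
\end{equation}
By (b), the cone $\sigma_Y^+$ is independent of $m$ when it is written in the basis $(\rho(D))_{D\in\cD_Y}$. Triangulate it in these coordinates. By Lemma~\ref{local}(i) it suffices to bound the volume of each $l$-dimensional cone of the triangulation. Such a cone is generated by vectors $w_1^m,\dots,w_l^m$, which are fixed non-negative integral combinations of the $\rho(D)$. In particular $|\det(w_1^m,\dots,w_l^m)|$ is constant.

Let $A$ be the set of the $i$ such that $w_i^m$ involves a vector $v_j^m$ tending to infinity. It is not empty, because the $w_i^m$ span $N_\RR$. For $i\notin A$ the vector $w_i:=w_i^m$ is constant. For $i\in A$ the vector $w_i^m$ is the sum of a constant vector and a vector of $\cV$, and it tends to infinity because $\cV$ contains no line. We can suppose that $w_i^m/\|w_i^m\|$ converges to a unit vector $w_i\in\cV$. For each $\tau\in\cT_Y$ the number $\langle w_i^m,\tau\rangle$ is constant by (b), so this limit is orthogonal to $\cT_Y$.

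Consider a relation $\sum a_iw_i=0$ with all $a_i\geq0$. The vector
\[u=\sum_{i\notin A}a_iw_i=-\sum_{i\in A}a_iw_i\]
satisfies the hypotheses of Lemma~\ref{key} for any of the $X^m$, so it is zero. The $w_i$ with $i\notin A$ are linearly independent, and the others are non-zero vectors of $\cV$. Hence all the $a_i$ vanish. It follows that there is a linear form $\varphi$ of norm one which is positive on $w_1,\dots,w_l$. For large $m$ it is positive on all the $w_i^m$, and
\[
\mathrm{vol}\big(\mathrm{cone}(w_1^m,\dots,w_l^m)\cap\mathbb{B}\big)
\leq\frac{|\det(w_1^m,\dots,w_l^m)|}{l!\ \varphi(w_1^m)\cdots\varphi(w_l^m)}.
\]
Indeed the right side is the volume of the part of the cone where $\varphi\leq1$. It tends to zero, because $\varphi(w_i^m)$ tends to infinity for $i\in A$ and is constant otherwise. This proves (\ref{thin}).

The cones $\sigma_Y$ with $Y$ not moving are independent of $m$. By (\ref{thin}) and (LV) they cover $\cV$ up to a set of measure zero. They are closed, so they cover $\cV$. Now take a moving $Y$ and a vector of $\cV$ in the interior of $\sigma_Y^m$. Its label is $\cD_Y$, so by (LV) it lies in no other maximal cone. This contradiction proves the first assertion.

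For the second one, discard the simple factors of $G$ which act trivially. A maximal torus then acts with finite kernel, so the rank of $G$ is at most $\dim G/H$. This leaves finitely many groups $G$ in each dimension. Each has finitely many conjugacy classes of spherical subgroups of finite index in their normalizer (see \cite{AB2}, \S3). $\square$

\section{Smooth Complete Symmetric Varieties with Given Picard Number}

\emph{In this section $G/H$ is a symmetric space, with $H$ very reductive.} We fix the Picard number $k\geq1$ and let the space vary.

We recall the description of the combinatorial invariants (see \cite{Vu} and \cite{R1}, \S1). Let $R$ be the restricted root system, which has rank $l$ and may be non-reduced, and let $S$ be its set of simple roots. We identify $S$ with the set of nodes of the Dynkin diagram. For $\alpha\in S$ let $\alpha^\vee$ be the coroot of $2\alpha$ if $2\alpha\in R$, and the coroot of $\alpha$ otherwise. Let $(\omega_\alpha)_{\alpha\in S}$ be the basis of $N_\RR$ dual to $S$. It generates a lattice $\Lambda$ and a cone $C$, the dominant chamber. Then
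\[\textstyle\sum_{\alpha\in S}\ZZ\alpha^\vee\subset N\subset\Lambda,\qquad\cV=-C,\]
and $\rho$ maps the $l$ colors bijectively onto the $\alpha^\vee$. We change the sign of all these vectors, in order to work in $C$. The \emph{support} of $x\in C$ is the set of the $\alpha\in S$ with $\langle\alpha,x\rangle>0$, and its \emph{height} is $\hgt(x)=\sum_{\alpha\in S}\langle\alpha,x\rangle$.

A \emph{datum} consists of a pair $(R,N)$ as above, of distinct vectors $v_1,\dots,v_k\in C\cap N$ and of a set of pairs $(I,J)$, called \emph{cells}, with $I\subset S$ and $J\subset\{1,\dots,k\}$. We require that each index $j$ occurs in some cell, and that the following conditions hold.
\begin{enumerate}
\item[(D1)] For each cell, the vectors $-\alpha^\vee$ ($\alpha\in I$) and $v_j$ ($j\in J$) form a basis of $N$. Let $\sigma(I,J)$ be the cone which they generate.
\item[(D2)] Each connected component $K$ of $I$ spans a root system of type $A$. We can number it as a chain $\alpha_1,\dots,\alpha_m$ and assign to it an index $j(K)\in J$, distinct for distinct components, so that $\langle\alpha_1,v_{j(K)}\rangle=1$. All the other pairings $\langle\alpha,v_j\rangle$ with $\alpha\in I$ and $j\in J$ vanish.
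\item[(D3)] The cones $\sigma(I,J)$ cover $C$, and a vector of $C$ has the same label in all the cones which contain it.
\end{enumerate}

\begin{prop}[see \cite{R1}, Theorem 2.2 and Remark 4]\label{crit}
The smooth completions of $G/H$ with Picard number $k$ correspond bijectively to the data on its pair $(R,N)$, up to the numbering of the $v_j$. The closed orbits correspond to the cells.
\end{prop}

Here (D1) and (D2) are Ruzzi's smoothness criterion, which extends the one of Timashev \cite{T} for groups; we use it only when $\rho$ is injective on colors. Condition (D3) is (LV). Indeed the next lemma shows that the interior of $\sigma(I,J)$ always meets $C$.

Given a cell and a chain $K=\{\alpha_1,\dots,\alpha_m\}$ as in (D2), let $v=v_{j(K)}$ and define
\[p_t=tv-\sum_{i=1}^{t-1}(t-i)\alpha_i^\vee\qquad(1\leq t\leq m+1).\]
The label of $p_t$ is $\{v,\alpha_1,\dots,\alpha_{t-1}\}$. The \emph{corners} of the cell are these vectors, for all the chains $K$, together with the $v_j$ whose index $j\in J$ is not assigned to a chain. Every $v_j$ with $j\in J$ is a corner, since $p_1=v$. Directly from the definition we get
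\begin{equation}\label{pair}
\langle\alpha_i,p_t\rangle=\delta_{i,t},\qquad
\langle\alpha,p_t\rangle=t\langle\alpha,v\rangle+\sum_{i<t}(t-i)\,|\langle\alpha,\alpha_i^\vee\rangle|\quad(\alpha\in S\setminus K).
\end{equation}

\begin{lem}\label{corner}
Suppose that $(I,J)$ satisfies (D1) and (D2). Its corners form a basis of $N$ and generate the cone $\sigma(I,J)\cap C$. The support of each corner has at most $k+1$ elements. For a datum, the cones $\sigma(I,J)\cap C$ and their faces form a fan with support $C$.
\end{lem}

{\em Proof.} Put $p_0=0$. Then $p_1=v$ and $p_{t+1}-2p_t+p_{t-1}=-\alpha_t^\vee$, so the corners form a basis. They lie in $\sigma(I,J)$ by definition and in $C$ by (\ref{pair}).

Conversely, expand $x\in\sigma(I,J)\cap C$ in this basis. For $t\leq m$ the coefficient of $p_t$ is $\langle\alpha_t,x\rangle$. The coefficient of $p_{m+1}$ is the coordinate of $x$ at $-\alpha_m^\vee$ in the basis (D1). The coefficient of an unassigned $v_j$ is its coordinate in the same basis. All these numbers are non-negative.

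The support of a corner contains at most one element of $I$, and $|S\setminus I|=|J|\leq k$. Finally, let $x\in C$ lie in the cones $\sigma$ and $\sigma'$ of two cells. By (D3) it lies in a common face $\phi$ of them. Then $\phi\cap C$ is a common face of $\sigma\cap C$ and $\sigma'\cap C$ containing $x$, so we have a fan. $\square$

\medskip
{\em Remark 2.} This fan defines a smooth toroidal completion dominating the given one. For a space of matrices, the passage to corners is the classical construction of complete collineations by blowing up the rank loci (see \cite{Va}). The number of corners is not bounded in terms of $k$. What we can bound is their number on each face of $C$ of small dimension.

\begin{lem}\label{count}
Let $A\subset S$ have $a$ elements. Then at most
\[b(a):=k+3k(k+1)(a+1)\]
corners of a datum have their support in $A$.
\end{lem}

{\em Proof.} A corner different from the $v_j$ is a vector $p_t$ with $t\geq2$. The Dynkin diagram is a forest, so $p_t$ is determined by $v$, $\alpha_1$ and $\alpha_{t-1}$. There are $k$ choices for $v$ and at most $k+1$ for $\alpha_1$, which lies in the support of $v$. By (\ref{pair}), every neighbour of $\alpha_{t-1}$, except $\alpha_{t-2}$ when $t\geq 3$, lies in the support of $p_t$. So $\alpha_{t-1}$ is adjacent to a node of $A$, or it is an end of the component of the diagram containing $\alpha_1$. This leaves at most $3a+3$ choices. $\square$

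\medskip
A non-zero element of the monoid $C\cap N$ is \emph{indecomposable} if it is not a sum of two non-zero elements. By Lemma~\ref{corner}, every indecomposable element is a corner.

\begin{lem}\label{order}
The order of each $\omega_\alpha$ in $\Lambda/N$ is at most $e:=2b(2)$.
\end{lem}

{\em Proof.} The lattice $N$ contains the coroots. So the order is at most four, unless $\alpha$ lies in a component of type $A_m$ with $m\geq4$. In such a component, with the usual numbering, we have $\omega_i\equiv i\omega_1$ modulo $N$. Thus it suffices to bound the order $d$ of $\omega_1$. A non-zero vector $x\omega_1+y\omega_2$ of $C\cap N$ satisfies $x+2y\geq d$. Hence the vectors $(d-2y)\omega_1+y\omega_2$, with $y$ an integer and $0\leq y\leq d/2$, are indecomposable. There are more than $d/2$ of them, so $d\leq 2b(2)$ by Lemma~\ref{count}. $\square$

\medskip
We now use unit fractions, a standard tool for bounding lattice simplices (see for example \cite{Ni}). By a theorem of Curtiss \cite{Cu}, if $1$ is the sum of the reciprocals of at most $q$ positive integers, then these integers are smaller than $2^{2^q}$. Put
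\[q=\big(e\cdot b(k+1)\big)^{k+1},\qquad c=2^{2^q}.\]
These numbers depend only on $k$.

\begin{lem}\label{height}
Every corner has height at most $c$.
\end{lem}

{\em Proof.} Let $A$ be the support of a corner $p$, and let $a=|A|\leq k+1$. Let $C_A$ and $\Lambda_A$ be the cone and the lattice generated by the $\omega_\alpha$ with $\alpha\in A$. By Lemma~\ref{order}, the index $d$ of $N\cap\Lambda_A$ in $\Lambda_A$ is at most $e^a$. The fan of Lemma~\ref{corner} subdivides the face $C_A$. By Lemma~\ref{count} this subdivision has at most $b(a)^a$ cones of dimension $a$. Each is generated by a basis $(x_1,\dots,x_a)$ of $N\cap\Lambda_A$, and $p$ occurs in one of these bases.

Integrate $\exp(-\hgt)$ over $C_A$, using the measure for which $\Lambda_A$ has covolume one. We obtain
\[1=\sum_{(x_1,\dots,x_a)}\frac{d}{\hgt(x_1)\cdots\hgt(x_a)}.\]
The right side is a sum of at most $q$ unit fractions, and one of the denominators is a multiple of $\hgt(p)$. $\square$

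\medskip
Next we define the operation which generates the series. Consider a datum in which some $v_j$ is equal to a fundamental coweight $\omega_\beta$ and occurs in every cell. Attach a new node $\alpha_0$ to $\beta$ by a simple bond, and suppose that the result is the diagram of a root system $R'$ in which $\alpha_0$ and $\beta$ span a subsystem of type $A_2$. Identify the fundamental coweights of $R$ with the corresponding ones of $R'$, and let $\omega_0$ be the new one. Now make the following changes:
\begin{itemize}
\item replace $N$ by $N'=N\oplus\ZZ\omega_0$;
\item replace $v_j=\omega_\beta$ by $v'_j=\omega_0$, keeping the other vectors;
\item replace each cell $(I,J)$ by $(I\cup\{\alpha_0\},J)$.
\end{itemize}
We call the result the \emph{extension} of the datum at $j$. A datum is \emph{primitive} if it is not an extension.

\begin{lem}\label{ext}
An extension of a datum is a datum. Conversely, suppose that a datum has a node $\alpha_0$ with a unique neighbour $\beta$, that these two nodes span a subsystem of type $A_2$, and that $\alpha_0$ and a vector $v_j=\omega_{\alpha_0}$ occur in every cell. Then the datum is an extension.
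\end{lem}

{\em Proof.} Under the hypotheses of the converse, (D2) shows that the other $v_i$ are orthogonal to $\alpha_0$, and the lattice contains $\omega_0=\omega_{\alpha_0}$. So the three changes can be undone. It remains to see that the conditions on a datum hold before the changes if and only if they hold after them.

We have $\alpha_0^\vee=2\omega_0-\omega_\beta$. The coroot of $\beta$ in $R'$ is $\beta^\vee-\omega_0$, and the other coroots do not change. So the condition on the lattice and (D1) are preserved in both directions. The vectors remain distinct, because each other vector occurs with the $j$-th one in some basis.

If $\beta\in I$, then (D2) forces $\beta$ to be the first node of the chain with index $j$, and the extension puts $\alpha_0$ in front of this chain. If $\beta\notin I$, then $j$ is not assigned to a chain, and the extension assigns it to the new chain $\{\alpha_0\}$. Thus (D2) is preserved in both directions.

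The formulas for the coroots give $p'_1=\omega_0$ and $p'_{t+1}=p_t$ for the chain with index $j$ (where $p_1=\omega_\beta$ if $\beta\notin I$). The other corners do not change. By Lemma~\ref{corner}, the cones $\sigma$ and $\sigma'$ of corresponding cells satisfy
\[\sigma'\cap C'=(\sigma\cap C)+\RR_{\geq0}\,\omega_0,\qquad\text{where }C'=C+\RR_{\geq0}\,\omega_0.\]
So the two covering conditions are equivalent. The label of a vector is the union of the labels of the corners occurring in it. Hence, for $x\in\sigma\cap C$, the label of $x+y\omega_0$ is obtained from that of $x$ by replacing $v_j$ with $\{v'_j,\alpha_0\}$, and by adding $v'_j$ if $y>0$. This rule does not depend on the cell, and it allows us to recover the label of $x$. Therefore (D3) is preserved in both directions. $\square$

\begin{lem}\label{long}
Suppose that $l>r(k):=k(k+9)(3c+4)$. Then the datum is an extension. More precisely, it satisfies the hypotheses of Lemma~\ref{ext} at the end of an unbranched, simply laced arm with more than $c$ nodes.
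\end{lem}

{\em Proof.} Fix a cell $(I,J)$. At most $k$ components of the diagram meet $S\setminus I$, and by (D2) at most $k$ are contained in $I$. Call a node \emph{special} if it lies in the support of some $v_j$, or does not have exactly two neighbours, or lies on a multiple bond. Each component has at most four nodes of the last two kinds, so there are at most $k(k+1)+8k$ special nodes. At most $3c+4$ nodes are within distance $c+1$ of a given one. Thus there is a node $\beta$ at distance greater than $c+1$ from all the special nodes.

Let $p$ be a corner, of any cell, whose support contains $\beta$. It is not one of the $v_j$, so it is a vector $p_t$ with $t\geq2$, for some $v$ and some chain $K$. By (\ref{pair}), $\beta$ is different from $\alpha_1,\dots,\alpha_{t-1}$ and is adjacent to one of them, say $\alpha_i$. The node $\alpha_1$ is special, so $i>c+1$. The node $\alpha_i$ is not special, so its only neighbours are $\alpha_{i-1}$ and $\beta$. Hence $i=t-1$, and $t>c+2$.

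If the support of $v$ contained a node outside $K$, then (\ref{pair}) would give $\hgt(p)\geq t>c$. So $v=\omega_{\alpha_1}$. Suppose that $\alpha_h$, with $h\leq t-2$, has a neighbour outside $K$. Then $t-h\leq\hgt(p)\leq c$. Since $t-h$ is the distance from $\alpha_h$ to $\beta$, the node $\alpha_h$ is not special. So $h>1$ and the only neighbours of $\alpha_h$ are $\alpha_{h-1}$ and $\alpha_{h+1}$, a contradiction. Therefore $\alpha_1$ is an end of the diagram, and $p=\omega_\beta$ by (\ref{pair}).

The corners of any cell form a basis, so one of them has $\beta$ in its support. Thus $\omega_\beta$ is a corner of every cell. By (D3) its label $\{v,\alpha_1,\dots,\alpha_{t-1}\}$ occurs in every cell, and Lemma~\ref{ext} applies to the node $\alpha_1$. $\square$

\medskip
Consequently a primitive datum has rank at most $r(k)$, and its vectors have height at most $c$. There are finitely many root systems of rank at most $r(k)$, each with finitely many lattices $N$. For each choice of vectors and cells, the conditions (D1)--(D3) are decidable by rational linear algebra. So the primitive data can be enumerated, and there are finitely many of them.

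An extension changes neither the number of cells nor the index of $N$ in $\Lambda$. Extensions at different indices commute. Hence a datum is determined, up to isomorphism, by a primitive datum and by the numbers $n_1,\dots,n_k$ of extensions made at each index. Together with Proposition~\ref{crit}, this gives the following result.

\begin{thm}\label{series}
For each $k\geq1$ the primitive data form a finite and effectively computable list $\mathcal{L}_k$. Let $G/H$ be any symmetric space with $G$ semisimple and $H$ very reductive, and let $(R,N)$ be its pair. Then:
\begin{itemize}
\item The smooth completions of $G/H$ with Picard number $k$ are exactly those defined by the data on $(R,N)$ which are isomorphic to an iterated extension of a member of $\mathcal{L}_k$.
\item For these completions, the number of closed orbits, the heights of the vectors of the $G$-stable prime divisors and the index $[\Lambda:N]$ are bounded in terms of $k$ alone.
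\item Up to isomorphism, the number of data of rank $l$ is $O(l^{k-1})$, with a constant depending only on $k$.
\item Suppose that such a completion exists and that $R$ is irreducible of rank greater than $r(k)$. Then $R$ has classical type and $N$ contains the first fundamental coweight $\omega_1$.
\end{itemize}
\end{thm}

{\em Remarks 3.} i) For $k=1$, the five infinite series of \cite{R1}, Theorem 3.1, are the iterated extensions of data of types $A_1$, $B_2$, $C_2$, $BC_2$ and $D_3$.

ii) Let $\dot G$ be a simple group, regarded as a symmetric space of $\dot G\times\dot G$. Then $R$ is its root system and $N$ is its lattice of one-parameter subgroups. By the theorem, if $\dot G$ has rank greater than $r(k)$ and has a smooth completion with Picard number $k$, then it is one of
\[PGL_n,\quad SO_n,\quad Sp_{2n},\quad PSp_{2n},\quad PSO_{2n}.\]
Conversely, the first three have completions with Picard number one by \cite{R1}. For $PSp_{2n}$ take the vectors $\omega_1,\omega_n$ and one cell with $I=\{\alpha_1,\dots,\alpha_{n-2}\}$. For $PSO_{2n}$ take $\omega_1,\omega_{n-1},\omega_n$ and one cell with $I=\{\alpha_1,\dots,\alpha_{n-3}\}$. In both cases the corners are the fundamental coweights, so we get smooth completions with Picard number two and three respectively.

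\medskip
For the other groups the corners give explicit lower bounds. We record two of them. Let $\mathrm{p}(n)$ be the number of partitions of $n$; recall that $\log\mathrm{p}(n)\sim\pi\sqrt{2n/3}$.

\begin{prop}\label{lower}
A smooth two-sided completion of $SL_n$ has Picard number at least $(\mathrm{p}(n)-1)/n^2$. A smooth two-sided completion of $Spin_{2l+1}$ has Picard number at least $\binom{\lceil l/2\rceil-1}{2}$.
\end{prop}

{\em Proof.} For $SL_n$, the vector $\sum a_i\omega_i$ lies in $N$ if and only if $n$ divides $\sum ia_i$. So each partition $n=n_1+\dots+n_s$ with $s\geq2$ gives an indecomposable element $\omega_{n_1}+\dots+\omega_{n_s}$, hence a corner. On the other hand, a corner different from the $v_j$ is determined by $v$, $\alpha_1$ and $\alpha_{t-1}$. Thus there are at most $k(1+(n-1)^2)\leq kn^2$ corners.

For $Spin_{2l+1}$, the vector $\sum a_i\omega_i$ lies in $N$ if and only if $\sum ia_i$ is even. So $\omega_i+\omega_j$ is a corner whenever $i<j$ are odd. Suppose that it is a vector $p_t$ with $t\geq2$. Its coordinates are at most one, so (\ref{pair}) gives $v=\omega_{\alpha_1}$. The diagram is a path, so $i$ and $j$ are the two nodes adjacent to the segment $\alpha_1,\dots,\alpha_{t-1}$. The coordinate at the one next to $\alpha_1$ is at least $t-1$. Hence $t=2$ and $j-i=2$. Therefore all the $\omega_i+\omega_j$ with $i,j$ odd and $j-i\geq4$ are among $v_1,\dots,v_k$, and their number is the stated binomial coefficient. $\square$

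\end{document}
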